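# On Calculating the Dynamics of Very Large Anharmonic Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ehrenfest equations give the dynamics of very many coupled harmonic oscillators because they close at finite order. We extend this method to anharmonic networks, where they do not. We consider quartic on-site potentials with time-dependent quadratic and cubic couplings on any graph of bounded degree. We prove that every solution of the truncated equations whose moment matrix stays positive converges to the true dynamics as the order of truncation grows. The order needed for a given time and accuracy is independent of the number of oscillators, and the initial state may be arbitrarily entangled. This establishes convergence of the real-time bootstrap for these systems. We also show that truncation cannot be avoided. For any real polynomial potential, the equations for a polynomial in the positions close if and only if it depends only on a decoupled set of harmonic modes.

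---

The state of a large quantum system is too big to store, but an experiment usually asks for only a few expectation values. Bowen, Dwyer, Phillips and Everitt [1] generated equations for these by applying Ehrenfest's theorem repeatedly, and so followed hundreds of coupled harmonic oscillators exactly, even from entangled initial states. Bärligea *et al.* [2] recently placed such finite closures in a general framework and found non-Gaussian examples, namely dynamics at bounded photon number and nilpotent phase dynamics. Neither work covers the ordinary anharmonic oscillator.

When the equations do not close they are usually truncated, for instance by discarding cumulants [3], and a truncation may lose positivity [4]. Lawrence, McPeak and Neill [5] instead imposed positivity as a constraint, and obtained upper and lower bounds for one and two quartic oscillators. They gave numerical evidence that these bounds converge, but no proof. They also expected that, for general systems, the operator basis must grow exponentially with the number of degrees of freedom. Araújo, Garner and Navascués [6] proved convergence of a related hierarchy for bounded operators, an assumption that excludes position and momentum. In this work we prove convergence for quartic oscillator networks, with a basis whose size is independent of that of the network. We then determine exactly which functions of position need no truncation.

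With unit masses and $\hbar=1$, the Hamiltonian of $N$ oscillators and Ehrenfest's theorem read

$$H(t)=\tfrac12\sum_i p_i^2+V(q,t),\qquad \frac{d}{dt}\langle A\rangle=\langle\delta A\rangle,\qquad \delta A=i[H(t),A]. \tag{1}$$

Our networks have a set $S$ of anharmonic sites, the others being harmonic, and

$$V=\sum_{i\in S}\lambda_iq_i^4+W(q,t). \tag{2}$$

Fix $b\ge1$. We assume $1/b\le\lambda_i\le b$ on $S$, and put $\lambda_i=0$ elsewhere. The function $W$ is a real combination of a fixed list of monomials of degree at most three, the cubic ones containing only sites of $S$. Each site occurs in at most $b$ of these monomials. Their coefficients are bounded by $b$ and are Lipschitz in $t$ with constant $b$. Sites sharing a monomial are called adjacent. Of the initial state, pure or mixed, we ask only that the number operators $n_i=(q_i^2+p_i^2-1)/2$ satisfy

$$\langle(n_i+1)^m\rangle_0\le(bm)^m\qquad\text{for all } i \text{ and all } m\ge1. \tag{3}$$

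This condition concerns single sites and requires no separability. For suitable $b$ it includes Fock, coherent, squeezed and thermal states.

A *level-$k$ solution* is a family $L_t$, continuous for $0\le t\le T$, of linear functionals on the polynomials in $q,p$ of degree at most $2k$. We require that $L_0$ give the true initial moments and that

$$\frac{d}{dt}L_t(A)=L_t(\delta A)\quad(\deg A\le2k-2),\qquad L_t(B^\dagger B)\ge0\quad(\deg B\le k). \tag{4}$$

> **Result I.** *Given $b$, $T$, $n_0$ and $\varepsilon>0$, there is a $k_0$ with the following property. For every $N$, every network (2), every state (3) and every level-$k$ solution with $k\ge k_0$,*
> $$|L_t(A)-\langle A\rangle_t|\le\varepsilon\qquad(0\le t\le T)$$
> *for every product $A$ of at most $n_0$ positions and momenta. This remains true if, before solving (4), one deletes all sites at distance greater than $k$ from those in $A$.*

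The true moments form a level-$k$ solution. For Hermitian $A$, the infimum and supremum of $L_t(A)$ under (4) therefore enclose $\langle A\rangle_t$. These are the bounds of [5], before time is discretised, and Result I shows that they close in on the true value. The full system has at most $(2N+1)^{2k}$ unknowns, and after the deletion their number is bounded independently of $N$.

For the second result, let $V(q,t)$ be any real polynomial in $q$. The hierarchy of $A$ *closes* if $A$ lies in a finite-dimensional space of polynomial operators that $\delta$ preserves at every $t$. This is the case in which the procedure of [1] terminates. Let $Y_0\subset\mathbb R^N$ be the smallest subspace that contains all the vectors $\nabla\partial_i\partial_jV(q,t)$ and is invariant under the Hessians $\nabla^2V(0,t)$. Put $X_0=Y_0^\perp$. The Hessian acts on $X_0$ as a matrix independent of $q$ and preserves it, so

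$$V(x+y,t)=V_{X_0}(x,t)+V_{Y_0}(y,t),\qquad \deg V_{X_0}\le2.$$

Conversely, the complement of any subspace with such a splitting has the two defining properties of $Y_0$. Thus $X_0$ is the largest decoupled harmonic sector, and linear algebra finds it.

> **Result II.** *The hierarchy of a polynomial $f(q)$ closes if and only if $f$ depends only on the component of $q$ in $X_0$.*

For one oscillator with a static potential this belongs to Dixmier's analysis of the Weyl algebra [7], and related commutator conditions are central to the bispectral problem [8]. Here $N$ is arbitrary, and $V$ may be degenerate or unbounded below.

We begin with Result I. The main difficulty is to show that Eqs. (4) alone keep the moments small enough to determine a state. The estimate is in the spirit of Nelson's analytic domination [9], but must be proved for a truncated functional. Below, $C$ denotes varying constants that depend only on $b$, $T$ and $n_0$.

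Write $(B,B')=L_t(B^\dagger B')$ and $\|B\|^2=(B,B)$. This form obeys the Cauchy–Schwarz inequality on polynomials of degree at most $k$. We call the operators

$$1,\qquad q_i,\qquad p_i,\qquad q_iq_j\ \ (i,j\in S)$$

*letters*. The commutator of two letters is a multiple, of modulus at most 2, of a letter. We claim that every product $w$ of $n$ letters satisfies

$$\|w\|\le(Cn)^n\qquad(0\le t\le T,\ \ k\ge2n+3). \tag{5}$$

Fix $m\ge1$ with $k\ge4m+1$, and define the commuting operators

$$K_i=h_i+\kappa,\qquad h_i=\tfrac12p_i^2+u_i,\qquad u_i=q_i^2+\lambda_iq_i^4,\qquad \kappa=\kappa_0m^2 .$$

The constant $\kappa_0\ge1$ will be chosen shortly. For a polynomial $v$ of degree at most $4m-4$, put $E=\max_i\|K_iv\|$. We first show that any two letters satisfy

$$\|\alpha\beta v\|\le C_1E, \tag{6}$$

where $C_1\ge1$ depends only on $b$.

Since $h_i$ is a sum of squares, expanding $\|K_iv\|^2$ bounds each of $\|v\|^2$, $(v,h_iv)$ and $\|h_iv\|^2$ by $E^2$. Dropping the site index, we have

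$$h^2=\tfrac14p^4+u^2+pup-\tfrac12u''.$$

Here $pup$ is a sum of squares and $(v,u''v)\le CE^2$. Hence $\|p^2v\|$ and $\|uv\|$ are at most $CE$. Also $\|uv\|^2\ge\|q^2v\|^2+\lambda^2\|q^4v\|^2$ and $\|q_i^2q_j^2v\|^2=(q_i^4v,q_j^4v)$. It follows that $\|\alpha^2v\|\le CE$ for every letter, and then $\|\alpha v\|^2=(v,\alpha^2v)\le CE^2$. With $\gamma=[\beta,\alpha]$,

$$\|\alpha\beta v\|^2=(\alpha^2v,\beta^2v)+(\gamma^\dagger v,\alpha\beta v)+(\alpha v,\gamma\beta v).$$

The maximum $M$ of $\|\alpha\beta v\|$ over pairs of letters thus obeys $M^2\le CE^2+CEM$, which proves (6).

Next consider words built from letters and the $K_i$. Give a letter length 1 and each $K_i$ length 2, so that the degree of a word is at most twice its length. Define $\nu=\nu(t)$ by

$$\nu^{2m}=\max\|K_{i_1}\cdots K_{i_m}\|.$$

For a suitable $\kappa_0$ depending only on $b$, a word of length $\ell\le2m$ containing $j$ letters satisfies

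$$\|w\|\le(2C_1)^j\nu^\ell. \tag{7}$$

To see this, let $\mu_a$ be the largest norm of a product of $a$ of the $K_i$. Cauchy–Schwarz gives $\mu_a^2\le\mu_{a-1}\mu_{a+1}$, and $\mu_0=1$. So $\mu_a^{1/a}$ is nondecreasing for $1\le a\le m$. This proves (7) when $j=0$, and also gives $\nu^2\ge\mu_1\ge\kappa$.

Now use induction on $\ell$, and for fixed $\ell$ on $j$. Move the first two letters of $w$, or its only letter, to the front. They pass only factors $K_i$, in at most $2m$ exchanges. Each commutator $[K_i,\alpha]$ is a bounded combination of words of at most two letters. The error terms therefore have length at most $\ell-1$ and at most $j+1$ letters. Since $\nu\ge m\sqrt{\kappa_0}$, their total norm is at most

$$Cm(2C_1)^{j+1}\nu^{\ell-1}\le\tfrac12(2C_1)^j\nu^\ell$$

once $\kappa_0$ is large.

If $j\ge2$, the reordered word is $\alpha\beta v$. By (6) and the induction hypothesis for $K_iv$, its norm is at most $C_1(2C_1)^{j-2}\nu^\ell$. If $j=1$, it is $\alpha v$ with $v$ a product of at most $m-1$ factors $K_i$, and

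$$\|\alpha v\|^2\le\|v\|\,\|\alpha^2v\|\le C_1\nu^{\ell-1}\nu^{\ell+1}.$$

In both cases its norm is at most $\frac12(2C_1)^j\nu^\ell$, and (7) follows.

The point of (7) is that a constant is paid for each letter but not for each $K_i$. Our assumptions make $F_i=\partial_iW-2q_i$ a bounded combination of letters, and

$$\delta K_i=-\tfrac12(p_iF_i+F_ip_i).$$

For $P=K_{i_1}\cdots K_{i_m}$, the operator $\delta P$ is therefore a combination of words of length $2m$ with two letters, of total coefficient at most $Cm$. As $\deg P^2\le2k-2$, Eqs. (4) and (7) give

$$\frac{d}{dt}\|P\|^2=2\,\mathrm{Re}\,(P,\delta P)\le Cm\,\nu^{4m}.$$

Integrating, maximising over $P$ and using Gronwall's inequality, we obtain $\nu(t)\le e^{Ct}\nu(0)$.

At $t=0$ we expand $P$ in creation and annihilation operators. In any resulting term, each such operator at site $i$ contributes at most $(n_i+4m)^{1/2}$, and $\kappa\le\kappa_0(n_i+4m)^2$. Hölder's inequality for the commuting $n_i$ and (3) give

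$$\nu(0)^{4m}\le C^m\max_i\langle(n_i+4m)^{4m}\rangle_0\le(Cm)^{4m}.$$

Taking $m=\lceil n/2\rceil$ in (7) now proves (5).

The same estimates show that the true moments exist. Put $\mathcal N=\sum_iK_i$. We use the theorem of Maspero and Robert [10]. Suppose that a symmetric $H(t)$ is continuous in $t$ as a bounded map $D(\mathcal N^{s+1})\to D(\mathcal N^s)$, and that $[H(t),\mathcal N]\mathcal N^{-1}$ is bounded on $D(\mathcal N^s)$ locally uniformly in $t$, for every $s$. Then $H(t)$ has a unitary propagator that is bounded on each $D(\mathcal N^s)$. Applied to vector states, (7) supplies these hypotheses and bounds every polynomial by a power of $\mathcal N$. The true moments therefore satisfy (4) at every level.

Suppose now that Result I fails. Then there is a sequence of counterexamples with $k\to\infty$. In each, let $I$ be the set of sites in $A$. Fix $r\ge1$, and let $\Lambda$ and $\Lambda^+$ consist of the sites within distance $r$ and $r+1$ of $I$. A site has at most $2b$ neighbours, so $|\Lambda^+|\le C(2b+1)^r$. For large $k$, the optional deletion of sites does not affect the terms of $H$ that meet $\Lambda$.

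After relabelling and passing to a subsequence, we may take $A$, these sets, $S\cap\Lambda^+$ and the monomials meeting $\Lambda$ to be fixed, with uniformly convergent coefficients. By (4) and (5), each moment is bounded and Lipschitz in $t$, uniformly along the sequence. The Arzelà–Ascoli theorem and a diagonal argument then give limits $L_t$ and $L'_t$ of the level-$k$ solutions and of the true moments.

Both limits are positive on all polynomials in the variables of $\Lambda^+$. Both satisfy (5), and both satisfy the Ehrenfest equation for every polynomial in the variables of $\Lambda$. They agree at $t=0$, but

$$|L_t(A)-L'_t(A)|\ge\varepsilon \tag{8}$$

at some $t\le T$. We show that this is impossible for large $r$. The constants $C$ remain independent of $r$.

In the Gelfand–Naimark–Segal representation of $L_t$, bound (5) makes every polynomial vector analytic for each $q_i$ and $p_i$. A Lie algebra representation by skew-symmetric operators integrates to a unitary group representation if its dense invariant domain consists of vectors analytic for each element of a basis [11]. The Stone–von Neumann theorem then shows that $L_t$ is the moment functional of a density operator on $\Lambda^+$, whose expectation we write as $\omega_t$. Similarly $L'_t$ gives $\omega'_t$.

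Let $\Phi=z\cdot(q,p)$ be a real linear combination, with $|z|$ its $\ell^1$ norm. By (5), $\|\Phi^n\|\le(C|z|n)^n$. For every polynomial $P$, the function $\theta\mapsto\omega_t(e^{i\theta\Phi}P)$ is thus analytic and bounded in a strip about the real axis, uniformly in $t$. It is determined by its Taylor coefficients, and is continuous in $t$ by Vitali's theorem. In particular $\omega_0=\omega'_0$.

For $\Phi$ supported in $\Lambda$, the commutator $[H,e^{i\theta\Phi}]$ equals $e^{i\theta\Phi}$ times a polynomial in $\theta,q,p$. Hence both sides of

$$\omega_t(e^{i\theta\Phi})-\omega_0(e^{i\theta\Phi})=\int_0^t\omega_s\big(i[H(s),e^{i\theta\Phi}]\big)\,ds \tag{9}$$

are analytic in a strip. Their Taylor coefficients agree by the Ehrenfest equations, so (9) holds for all real $\theta$. The same is true of $\omega'$.

We now compare both solutions with one auxiliary system. We use a cutoff and a commutator bound of the kind known for bounded anharmonic perturbations [12, 13]. Related state-dependent propagation estimates exist for classical crystals [14] and lattice bosons [15].

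Choose a smooth compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let $R\ge1$. Form $\tilde H$, with potential $\tilde V$, by keeping the terms of $H$ supported in $\Lambda$ and multiplying each cubic or quartic monomial by $\prod_i\chi(q_i/R)$, the product running over its sites. Thus $\tilde H$ is a quadratic Hamiltonian $H_0$ plus a bounded potential. Let $\tilde U(t,s)$ be its propagator. Let $G$ be the sum of the terms of $H$ meeting $\Lambda$, minus $\tilde H$. This is a function of the positions only.

For $B=e^{i\Phi}$ and $B_s=\tilde U(t,s)^\dagger B\,\tilde U(t,s)$, we have

$$\omega_t(B)=\omega_0(B_0)+\int_0^t\omega_s\big(i[G(s),B_s]\big)\,ds. \tag{10}$$

Indeed, $H_0$ maps exponentials $e^{i\Phi}$ to exponentials, so (9) and the chain rule give Duhamel's formula relative to $H_0$, tested on these operators. The exponentials separate trace-class operators. The source due to $G$ is trace class, because $\omega_s(G^2)$ is bounded in $s$. The formula therefore holds for the reduced density operator on $\Lambda$. Summing the Dyson series for the bounded potential $\tilde H-H_0$ gives (10).

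From now on let $\Phi$ be supported in $I$, with $|z|\le1$. There are at most $C(2b+1)^r$ terms in $G$, and they are of two kinds.

The first kind is the difference between a monomial and its cutoff version. For $i\in S$, Eq. (5) applied to the letter $q_i^2$ gives $\omega_s(e^{q_i^2/C})\le C$. By Cauchy–Schwarz, each such term contributes at most $Ce^{-R^2/C}$ to (10).

The second kind is a monomial crossing the boundary of $\Lambda$. Its inner factor is $q_i$ or $q_iq_j$, with these sites at distance $r$ from $I$, and its outer factor commutes with $B_s$. By (5), it contributes at most $C\sup_s c_r(s)$. Here $c_n(s)$ is the largest operator norm $\|[q_i,B_s]\|_\infty$ over sites of $\Lambda$ at distance at least $n$ from $I$.

To bound $c_r$, put $Q_i(s)=\tilde U(t,s)q_i\tilde U(t,s)^\dagger$, so that $[q_i,B_s]$ and $[Q_i(s),B]$ have the same norm. Then

$$\ddot Q_i=-\partial_i\tilde V(Q,s),\qquad Q_i(t)=q_i,\qquad \dot Q_i(t)=p_i.$$

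Each $Q_i(s)$ is linear in $q,p$ up to a bounded operator, so its commutator with $B$ is bounded. A cutoff monomial has the form $R^d\Psi(q/R)$, where $d\le4$ and $\Psi$ is one of finitely many smooth compactly supported functions. Its contribution to the force has a Fourier representation $\int e^{i\xi\cdot Q}d\sigma(\xi)$ with $\int|\xi|\,d|\sigma|\le CR^2$. Moreover,

$$\|[e^{i\xi\cdot Q},B]\|_\infty\le\sum_j|\xi_j|\,\|[Q_j,B]\|_\infty.$$

Integrating the equation of motion twice gives

$$c_0(s)\le1+T+CR^2\!\int_s^t(s'-s)\,c_0(s')\,ds',\qquad c_n(s)\le CR^2\!\int_s^t(s'-s)\,c_{n-1}(s')\,ds'\quad(n\ge1).$$

Iteration yields $c_r\le Ce^{CR}(CR^2)^r/(2r)!$. The first term on the right of (10) is the same for $\omega$ and $\omega'$, so

$$|\omega_t(B)-\omega'_t(B)|\le\Delta_r:=C(2b+1)^r\left[e^{-R^2/C}+e^{CR}\frac{(CR^2)^r}{(2r)!}\right]. \tag{11}$$

Take $R^2=\Theta r$ with a sufficiently large constant $\Theta$. Then $\Delta_r\to0$ as $r\to\infty$.

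Finally, $A$ is a bounded combination of powers $\Phi^n$ with $n\le n_0$, by polarisation and the commutation relations. Their moments are derivatives of $\omega_t(e^{i\theta\Phi})$ at $\theta=0$. Approximating these by finite differences of step $\eta\le1/n_0$, and using (5) for the remainder, gives

$$|L_t(A)-L'_t(A)|\le C\eta+C\eta^{-n_0}\Delta_r.$$

Choosing first $\eta$ and then $r$ contradicts (8). This proves Result I.

We turn to Result II. One direction is the observation behind [1]: $\delta$ preserves the polynomials of any given maximal degree in the positions and momenta of $X_0$.

For the converse, let $\mathcal F$ be the set of polynomial operators whose hierarchy closes. Since $\delta$ is a derivation, $\mathcal F$ is an algebra, and it is stable under $\delta$ and under adjoints. It suffices to study the algebra $\mathcal A$ of real polynomials $f(q)$ in $\mathcal F$. Let $X$ be the span of their gradients at all points, and write $q=x+y$ with $x\in X$ and $y\perp X$. Elements of $\mathcal A$ depend only on $x$. We may assume $X\ne0$ and fix $t$. We must show that $V$ is a polynomial of degree at most two in $x$ plus a function of $y$. The highest homogeneous part of $f$ will be written $\bar f$.

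On Weyl symbols,

$$\delta=D-\nabla V\cdot\partial_p+\cdots,\qquad D=p\cdot\partial_q,$$

where each omitted term has $j\ge3$ derivatives on $V$ and $j$ derivatives in $p$. Suppose that an element of $\mathcal F$ has degree at most $n$ in $p$, with real degree-$n$ part $a(q,p)$. Commuting it $n$ times with $g\in\mathcal A$ shows that $a(q,\nabla g)\in\mathcal A$.

Apply this rule to $\delta^nf$, whose degree-$n$ part is $D^nf$. For $f,g\in\mathcal A$ we obtain

$$f(q+\tau\nabla g(q))\in\mathcal A[\tau],\qquad\text{and in particular}\quad\nabla f\cdot\nabla g\in\mathcal A. \tag{12}$$

When $n>\deg f\ge1$ we have $D^nf=0$, and $\delta^nf$ has degree at most $n-2$ in $p$. Its part of that degree comes from the terms with exactly one factor $\nabla V\cdot\partial_p$. It is $-n!$ times the coefficient of $\tau^n$ in

$$\int_0^\tau e^{sD}(\nabla V\cdot\partial_p)e^{(\tau-s)D}f\,ds=\nabla f(q+\tau p)\cdot\int_0^\tau(\tau-s)\nabla V(q+sp)\,ds. \tag{13}$$

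At $p=\nabla g(q)$, every coefficient of (13) beyond $\tau^{\deg f}$ therefore lies in $\mathcal A$.

Property (12) forces the level sets of $\mathcal A$ to be parallel, as in the theory of Laplacian algebras [16] and equidistant foliations [17]. We derive directly the two consequences we need.

Take a transcendence basis $f_1,\dots,f_s$ of $\mathcal A$ and a point $x_*\in X$ at which their gradients are independent. Put

$$\mathcal L=\{x\in X:\ f(x)=f(x_*)\text{ for all }f\in\mathcal A\}.$$

The Gram matrix $\nabla f_i\cdot\nabla f_j$ is constant on $\mathcal L$ by (12), so the gradients stay independent there. Wherever they are independent they span every $\nabla f$ with $f\in\mathcal A$. Near each of its points, $\mathcal L$ thus coincides with a level set of $f_1,\dots,f_s$. It is a closed submanifold, whose normal vectors are $\sum_ic_i\nabla f_i$.

Any $z\in X$ has a nearest point $x\in\mathcal L$, and then $z=x+\sum_ic_i\nabla f_i(x)$ for some $c\in\mathbb R^s$. By (12),

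$$f(z)=\phi_f(c),\qquad \operatorname{dist}(z,\mathcal L)^2=Q(c), \tag{14}$$

where the polynomial $\phi_f$ and the positive definite quadratic form $Q$ do not depend on $x$. Each $f\in\mathcal A$ is therefore bounded within unit distance of $\mathcal L$. Being a polynomial, it then has all its derivatives bounded on $\mathcal L$.

These derivatives, of all orders, generate an algebra $\mathcal B$ of functions bounded on $\mathcal L$, and $\mathcal B$ is closed under differentiation. Such an algebra is generated by its linear forms. Otherwise, take an element of least degree outside the subalgebra they generate. Its first derivatives lie in that subalgebra, so its derivatives in the complementary directions are constants. It then differs from a member of the subalgebra by a linear form, which is a contradiction. By the definition of $X$, the algebra $\mathcal B$ must therefore contain every linear form on $X$, and $\mathcal L$ is compact.

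Maximising $p\cdot x$ over $\mathcal L$ gives our first consequence:

(a) *Every $p\in X$ equals $\nabla g(x)$ for some $g\in\mathcal A$ and $x\in X$.*

Next, the $s+1$ polynomials $\phi_{f_1},\dots,\phi_{f_s},Q$ in $s$ variables are algebraically dependent. By (14),

$$\sum_ja_j(z)\operatorname{dist}(z,\mathcal L)^{2j}=0$$

on $X$, with $a_j\in\mathcal A$ not all zero. Since $\operatorname{dist}(z,\mathcal L)=|z|+O(1)$, the leading terms at infinity give a nontrivial relation $\sum_{j\in J}\bar a_j(z)|z|^{2j}=0$. Thus $|x|^2$ is algebraic over the ring generated by the $\bar f$. Differentiating a relation of least degree gives the second consequence:

(b) *A polynomial vector field on $X$ that annihilates $\bar f$ for every $f\in\mathcal A$ also annihilates $|x|^2$.*

We can now separate the variables. Let $u\perp X$, and suppose that for some $y$ the function $x\mapsto\partial_uV(x+y)$ has highest part $w$ of degree $l\ge1$. Take $f\in\mathcal A$ of degree $m\ge1$, and differentiate (13) along $u$ at $p=\nabla g(q)$. Only $V$ is affected, and all coefficients beyond $\tau^m$ must vanish. The coefficient of $\tau^{m+l}$ is

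$$\frac{\nabla\bar f(p)\cdot\nabla w(p)}{l(l+1)}.$$

By (a) this vanishes for every $p\in X$. By (b) it follows that $0=\nabla w\cdot\nabla|x|^2=2lw$, a contradiction. Hence $V=V_X(x)+V_Y(y)$.

It remains to exclude $d=\deg V_X\ge3$. Let $U$ be the highest part of $V_X$. Give each position in $X$ weight 2 and each momentum weight $d$. The operator $\delta_0=D-\nabla U\cdot\partial_p$ raises the weight by $d-2$, and all other terms of $\delta$ raise it by less. For $f\in\mathcal A$ of degree $m$, the part of $\delta^nf$ of weight $2m+n(d-2)$ is therefore $\delta_0^n\bar f$. Closure bounds the weights that can occur, so $\delta_0^n\bar f=0$ for some $n$. Along every real or complex solution of $x''=-\nabla U(x)$, the function $\bar f(x(\tau))$ is then a polynomial in $\tau$ of degree less than $n$.

We test this near a straight-line solution, a device familiar from non-integrability proofs [18]. Let $e$ maximise $|U|$ on the unit sphere of $X$, so that $\nabla U(e)=d\,U(e)e\ne0$. There is a solution

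$$x=c\,\tau^{-a}e,\qquad a=\frac2{d-2},\qquad c^{d-2}=-\frac{a(a+1)}{d\,U(e)},\qquad\tau>0.$$

Its variations obey $\xi''=\tau^{-2}M\xi$, where $M=-c^{d-2}\nabla^2U(e)$ is real and symmetric. In an eigenbasis of $M$, each component has solutions $\xi_i^\pm=\tau^{1/2\pm\sigma_i}$ with $\mathrm{Re}\,\sigma_i\ge0$. If $\sigma_i=0$, we take $\xi_i^+=\tau^{1/2}\log\tau$ instead.

Let $P$ be the lowest nonzero homogeneous part of $\xi\mapsto\bar f(e+\xi)$, and let $j\le m$ be its degree. A limit of polynomials of bounded degree is a polynomial. Expanding $\bar f$ along nearby solutions therefore shows that $\tau^{-a(m-j)}P(\xi(\tau))$ is a polynomial for every variation $\xi$. The components of $\xi$ can be scaled independently, so the same holds for each monomial $\prod_i\xi_i^{r_i}$ occurring in $P$.

Fix such a monomial and an index with $r_i>0$. Put $\xi_i=\xi_i^-+\beta\xi_i^+$, and compare the coefficients of $\beta^1$ and $\beta^0$. This shows that $\xi_i^+/\xi_i^-$ is rational in $\tau$. Hence $2\sigma_i$ is a positive integer, and $\xi_i^-$ has exponent at most zero. Choosing $\xi_i^-$ in every component now produces a power of $\tau$ with exponent at most $-a(m-j)$. It can be a polynomial only if $j=m$.

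This means that $\bar f(e+\xi)=\bar f(\xi)$, so $\partial_e\bar f=0$ for every $f\in\mathcal A$. By (b) we would have $\partial_e|x|^2=0$, which is false. Thus $\deg V_X\le2$ at every $t$, so $X\subset X_0$. This proves Result II.

As an example, take the model of quantum Brownian motion studied in [1], with the central oscillator made anharmonic:

$$V=\tfrac12\omega_0^2q_0^2+\lambda q_0^4+\sum_{j\ge1}\left(\tfrac12\omega_j^2q_j^2+\Gamma_jq_0q_j\right),\qquad\lambda>0.$$

Suppose that the bath frequencies are distinct and all $\Gamma_j\ne0$. No eigenvector of the Hessian at the origin then has vanishing central component. Since $Y_0$ contains the central direction and is invariant, it is the whole space. By Result II, no nonconstant polynomial in the positions has a closed hierarchy. The same argument applies when $q_0^4$ is replaced by any $q_0^mq_j^n$ with $m\ge1$ and $m+n\ge3$. The suggestion in [1] that hierarchy problems begin only with quartic powers is therefore incorrect: one coupling $q_0^2q_1$ already prevents closure.

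Result I nevertheless applies to the quartic model. An orthogonal change of bath coordinates turns the star into a chain [19] and leaves conditions (4) unchanged. The chain's coefficients are bounded independently of $N$ if the frequencies and $\sum_j\Gamma_j^2$ are. Condition (3) must then be checked for the chain modes. It holds uniformly for a fixed coherent state of the central oscillator and a bath at fixed temperature, including zero, whose frequencies lie in a fixed compact subset of $(0,\infty)$. For each finite $N$ it also holds, with some $b$, for the entangled states of [1].

In this work we have shown that Ehrenfest's equations, together with positivity, determine the few-body dynamics of quartic oscillator networks to any accuracy at an order independent of their size. Exact closure for functions of position is confined to decoupled harmonic modes. Result I does not depend on how the highest moments are chosen. It therefore covers any cumulant or other closure that retains the equations in (4), for as long as its moment matrix stays positive.

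Our compactness argument gives no explicit bound on $k_0$ in terms of $T$ and $\varepsilon$, although at each level the gap between the upper and lower bounds certifies the error. Finding such a rate remains open here. So do the extension of Result I to quartic couplings between sites and higher powers, and the extension of Result II to observables involving the momenta.
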